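# A short proof of the spherical maximal theorem on two-step nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the sharp $L^p$ theorem of Ryu and Seeger for spherical maximal functions on arbitrary two-step nilpotent groups. Fourier inversion in the *square* of the radius reduces the theorem to convolution with oscillating kernels whose phase is strongly convex. A single $TT^*$ formula estimates these convolutions, uniformly in the group law.

## 1. The theorem and its history

Let $J_1,\dots,J_m$ be arbitrary real skew-symmetric $d\times d$ matrices, and put $J(x,y)=(x\cdot J_iy)_{i=1}^m$. Let $G=\mathbb R^d\times\mathbb R^m$, with Lebesgue measure and the group law
$$(x,u)(y,v)=(x+y,\;u+v+J(x,y)).$$
Let $\Omega\subset\mathbb R^d$ be a bounded open convex set containing $0$, whose boundary $\Sigma$ is smooth with nonvanishing Gaussian curvature. Let $\mu$ be normalized surface measure on $\Sigma$. For Borel functions $f$ put
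$$R_yf(x,u)=f(x-y,\,u-J(x,y)),\qquad A_tf=\int_\Sigma R_{t\omega}f\,d\mu(\omega),\qquad \mathfrak Mf=\sup_{t>0}|A_tf|.$$
Here $R_y$ is right translation by $(-y,0)$, so it is an isometry of every $L^p(G)$.

**Theorem** (Ryu–Seeger [RS, Theorem 1.1]). *Let $d\ge3$, $\frac d{d-1}<p<\infty$ and $f\in L^p(G)$. At almost every point of $G$, the integrals $A_tf$ converge absolutely for all $t>0$ and depend continuously on $t$. Moreover,*
$$\|\mathfrak Mf\|_p\le C\|f\|_p .$$

Our constant $C$ depends only on $p$ and $\Omega$.

**Previous results.** The Euclidean theorem is due to Stein [S]. On Heisenberg groups with $d\ge4$, Nevo and Thangavelu [NeT] obtained the range $p>\frac{d-1}{d-2}$. The sharp range there was proved by Narayanan and Thangavelu [NaT] and by Müller and Seeger [MS], who also treated Métivier groups. Liu and Yan [LY] obtained $p>\frac{d-1}{d-2}$ for degenerate groups with $m=1$ and $d\ge4$. The general theorem, whose range is optimal, is due to Ryu and Seeger. Theirs is the only proof of it that I know, although I could not search the subsequent literature.

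**What is new.** The contribution is the proof, which rests on two choices.

1. We describe $t\Sigma$ by $\phi(y)=t^2$, where $\phi$ is the squared Minkowski functional of $\Omega$, and take the Fourier transform in $t^2$. The phase $\phi$ is strongly convex in all $d$ directions. One nonstationary phase estimate therefore handles all skew-symmetric matrices, whatever their size or rank.
2. We never decompose the kernels in the central variable. They stay horizontal, so the bound near $L^1$ follows from the one-dimensional Hardy–Littlewood theorem.

This removes the following parts of [RS]: the local coordinates and shears, the reduction to linearly independent $J_i$, the two-parameter frequency decomposition, the Fourier integral operators, the two nested box decompositions with their case analysis, and the Calderón–Zygmund theory on $G$.

The complete proof is in §§2–4 and uses only textbook real analysis. Section 5, which is not needed for the Theorem, recovers the two other theorems in the introduction of [RS].

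**Borrowed ideas.** Cowling and Mauceri [CM] bound maximal functions by transforming in the dilation parameter. Expansion in the squared radius is familiar from discrete spherical averages [MSW]. We also use the method of rotations [CZ] and Hörmander's $TT^*$ argument [H]. The fact that a skew-symmetric matrix cannot cancel a definite one is exploited in [MS] and [RS], there in the $d-1$ tangential variables. Those papers also sum over dyadic scales with a logarithmic loss, as we do.

Throughout, implicit constants may depend on $\Omega$, on Lebesgue exponents and on fixed cutoffs. They do not depend on $m$, on the $J_i$, or on the parameters $\lambda,n,k,S$ introduced below.

## 2. Fourier inversion in the squared radius

### The phase

Let $\rho(y)=\inf\{t>0:y\in t\Omega\}$ and $\phi=\rho^2$. For the round sphere, $\phi(y)=|y|^2$. In general $\phi$ is homogeneous of degree two, is $C^1$ on $\mathbb R^d$, and is smooth away from $0$. We claim that for some $c>0$,
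$$h\cdot\big(\nabla\phi(z+h)-\nabla\phi(z)\big)\ge c|h|^2\qquad(z,h\in\mathbb R^d).\tag{1}$$

Indeed, on $\Sigma$ we have
$$D^2\phi(v,v)=2(v\cdot\nabla\rho)^2+2D^2\rho(v,v).$$
Both terms are nonnegative, since $\rho$ is convex. The first is positive unless $v$ is tangent to $\Sigma$. The second is positive for nonzero tangent $v$, by the curvature hypothesis. Compactness and homogeneity give $D^2\phi\ge cI$ on $\mathbb R^d\setminus\{0\}$. This proves (1) when the segment $[z,z+h]$ misses $0$, and continuity gives the remaining case.

### The expansion

Fix $\chi\in C_c^\infty((0,9))$ with $\chi\ge0$, $\int\chi=1$, and $\chi>0$ on $[1,4]$. For $n\in\mathbb Z$ and $\lambda\in\mathbb R$ define, at each point of $G$,
$$B_nf=\int\chi(s)A_{2^n\sqrt s}f\,ds,\qquad \mathcal Nf=\sup_nB_n|f|,$$
$$F_n(s)=\chi(s)\big(A_{2^n\sqrt s}f-B_nf\big),\qquad T_n^\lambda f=\int e^{i\lambda s}F_n(s)\,ds .$$
Clearly
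$$|T_n^\lambda f|\le\int|F_n(s)|\,ds\le2B_n|f|\le 2\mathcal Nf.\tag{2}$$
At any point where $t\mapsto A_tf$ is continuous, Fourier inversion gives $\sup_s|F_n(s)|\le\int|T_n^\lambda f|\,d\lambda$. (This is trivial if the right side is infinite.) Restricting to $1\le s\le4$, we obtain
$$\sup_{2^n\le t\le2^{n+1}}|A_tf|\lesssim|B_nf|+\int_{\mathbb R}|T_n^\lambda f|\,d\lambda.\tag{3}$$

**Lemma 1.** *For $1<q<\infty$ we have $\|\mathcal Nf\|_q\lesssim\|f\|_q$.*

*Proof.* Fix $\omega\in\Sigma$. Each point of $G$ can be written uniquely as
$$(x',u)(r\omega,0)=(x'+r\omega,\;u+rJ(x',\omega)),\qquad x'\perp\omega,\quad r\in\mathbb R.$$
These coordinates have constant Jacobian. Since $J(\omega,\omega)=0$, the operator $R_{t\omega}$ acts in them by $r\mapsto r-t$. By the one-dimensional Hardy–Littlewood theorem,
$$M_\omega f=\sup_n\,2^{-n}\int_0^{3\cdot2^n}|R_{t\omega}f|\,dt$$
is bounded on $L^q(G)$, uniformly in $\omega$. The substitution $t=2^n\sqrt s$ gives $\mathcal Nf\lesssim\int_\Sigma M_\omega f\,d\mu(\omega)$. Now apply Minkowski's inequality. ∎

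## 3. The $L^2$ estimate

**Lemma 2.** *Let $\Lambda=2+|\lambda|$. Then*
$$\|T_n^\lambda f\|_2^2\lesssim\Lambda^{-d}\|f\|_2^2,\qquad\sum_{n\in\mathbb Z}\|T_n^\lambda f\|_2^2\lesssim\Lambda^{-d}\log\Lambda\;\|f\|_2^2 .$$

*Proof.* **Step 1: the kernel.** The map $(s,\omega)\mapsto y=\sqrt s\,\omega$ is a diffeomorphism from $(0,\infty)\times\Sigma$ onto $\mathbb R^d\setminus\{0\}$. Under it, $s=\phi(y)$ and $ds\,d\mu(\omega)=w(y)\,dy$ with $w$ smooth. Put $\gamma(\lambda)=\int\chi(s)e^{i\lambda s}ds$. Then
$$T_n^\lambda f=\int K(y)R_{2^ny}f\,dy,\qquad K=w\,\chi(\phi)\big(e^{i\lambda\phi}-\gamma(\lambda)\big),\qquad\int K=0 .$$
Write
$$K=ae^{i\lambda\phi},\qquad a=w\,\chi(\phi)\big(1-\gamma(\lambda)e^{-i\lambda\phi}\big).$$
The amplitude $a$ is supported in a fixed compact set $E\subset\mathbb R^d\setminus\{0\}$. Each of its derivatives is bounded uniformly in $\lambda$, because $\gamma$ decreases rapidly.

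**Step 2: the $TT^*$ formula.** Take the Fourier transform in $u$. At frequency $\eta\in\mathbb R^m$, the operator $R_y$ becomes the unitary operator
$$W_yg(x)=e^{-ix\cdot Sy}g(x-y)\quad\text{on }L^2(\mathbb R^d),\qquad S=\sum_i\eta_iJ_i .$$
By Plancherel's theorem, it suffices to prove both estimates for
$$U_n=\int K(y)W_{2^ny}\,dy,$$
uniformly over all real skew-symmetric $S$.

Direct calculation gives $W_y^*=W_{-y}$ and $W_yW_z=e^{iy\cdot Sz}W_{y+z}$. For $k\le n$ put
$$\delta=2^{k-n},\qquad S_n=4^nS,\qquad L_n=\Lambda+\|S_n\|.$$
In the integral $U_nU_k^*=\iint K(y)\overline{K(z)}\,W_{2^ny}W_{-2^kz}\,dy\,dz$, substitute $y=h+\delta z$. This gives
$$U_nU_k^*=\int H(h)W_{2^nh}\,dh,\qquad H(h)=\int K(h+\delta z)\overline{K(z)}\,e^{i\delta z\cdot S_nh}\,dz.\tag{4}$$
Thus $\|U_nU_k^*\|\le\|H\|_1$. Since $\delta\le1$, the function $H$ is supported in a fixed ball.

**Step 3: equal scales.** If $k=n$, then
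$$H(h)=\int e^{i\Phi(z)}a(z+h)\overline{a(z)}\,dz,\qquad\Phi(z)=\lambda\big(\phi(z+h)-\phi(z)\big)+z\cdot S_nh .$$
The key point is that $h\cdot S_nh=0$. Hence (1) gives $|h\cdot\nabla\Phi|\ge c|\lambda||h|^2$, and so
$$|\nabla\Phi|\ge c|\lambda||h|\qquad\text{for every skew-symmetric }S.$$

On the support of the integrand, $z$ and $z+h$ lie in $E$. Every derivative of $\phi$ is Lipschitz on $E$, since $\phi$ agrees near $E$ with a function in $C_c^\infty(\mathbb R^d)$. In particular,
$$|S_nh|\le|\nabla\Phi|+C|\lambda||h|\lesssim|\nabla\Phi|.$$
With $\tau=|\lambda||h|+|S_nh|$, we therefore have on this support
$$|\nabla\Phi|\gtrsim\tau,\qquad|\partial^\alpha\Phi|\lesssim_\alpha\tau\quad(|\alpha|\ge1).$$
If $\tau\ge1$, the vector field $\nabla\Phi/|\nabla\Phi|^2$ and its derivatives are thus $O(\tau^{-1})$. Integrating by parts $d+1$ times along it gives $|H(h)|\lesssim\tau^{-d-1}$. Also $|H|\lesssim1$, and $|h|\lesssim1$ on the support of $H$. Consequently
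$$|H(h)|\lesssim\big(1+\Lambda|h|+|S_nh|\big)^{-d-1}.$$

Choose orthonormal coordinates $h=(h_1,h')$ whose first axis is an eigenvector for the largest eigenvalue of $S_n^{\mathsf T}S_n$. Then $|S_nh|\ge\|S_n\||h_1|$, so
$$\|U_n\|^2\le\|H\|_1\lesssim\int\big(1+L_n|h_1|+\Lambda|h'|\big)^{-d-1}dh\lesssim\Lambda^{1-d}L_n^{-1}.\tag{5}$$
As $L_n\ge\Lambda$, this proves the first estimate.

**Step 4: different scales.** Since $\int K=0$, we may rewrite $H$ in (4) as
$$H(h)=\int\Big[K(h+\delta z)e^{i\delta z\cdot S_nh}-K(h)\Big]\overline{K(z)}\,dz .$$
We have $|K|\lesssim1$ and $|\nabla K|\lesssim\Lambda$, so the bracket is $O(\delta L_n)$ for bounded $h$ and $z$. Thus $\|U_nU_k^*\|\lesssim\delta L_n$. On the other hand, (5) gives
$$\|U_nU_k^*\|\le\|U_n\|\|U_k\|\lesssim\min(\Lambda^{-d},L_n^{-1/2}).$$
Since $\min(\delta L_n,L_n^{-1/2})\le\delta^{1/3}$, we conclude that
$$\|U_nU_k^*\|\lesssim\min\big(\Lambda^{-d},2^{-|n-k|/3}\big).$$
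Taking adjoints shows that this also holds for $k>n$. The sum of the right side over $k$ is $O(\Lambda^{-d}\log\Lambda)$. For any finitely supported sequence $(g_n)$ in $L^2(\mathbb R^d)$, it follows that
$$\Big\|\sum_nU_n^*g_n\Big\|_2^2\le\sum_{n,k}\|U_nU_k^*\|\,\|g_n\|_2\|g_k\|_2\lesssim\Lambda^{-d}\log\Lambda\sum_n\|g_n\|_2^2 .$$
This is the dual form of the second estimate. ∎

## 4. Proof of the Theorem

**The inequality for $f\in C_c(G)$.** Put $\mathcal T^\lambda f=\sup_n|T_n^\lambda f|$. By (3),
$$\mathfrak Mf\lesssim\mathcal Nf+\int_{\mathbb R}\mathcal T^\lambda f\,d\lambda.\tag{6}$$
By (2) and Lemma 1, the sublinear operator $\mathcal T^\lambda$ has norm $O(1)$ on $L^q$ for each $1<q<\infty$. By Lemma 2, it has norm $O((\Lambda^{-d}\log\Lambda)^{1/2})$ on $L^2$.

First let $\frac d{d-1}<p<2$. This range is nonempty because $d\ge3$. For $1<q<p$, the Marcinkiewicz interpolation theorem gives
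$$\|\mathcal T^\lambda f\|_p\lesssim(\Lambda^{-d}\log\Lambda)^{\theta/2}\|f\|_p,\qquad\frac1p=\frac{1-\theta}q+\frac\theta2.\tag{7}$$
As $q\downarrow1$, we have $\theta d/2\to d(1-1/p)>1$. Fix $q$ with $\theta d/2>1$. Then the bound (7) is integrable in $\lambda$. So (6), Lemma 1 and Minkowski's inequality give $\|\mathfrak Mf\|_p\lesssim\|f\|_p$.

For $p\ge2$, fix $p_0\in(\frac d{d-1},2)$. Jensen's inequality gives $(\mathfrak Mf)^{p/p_0}\le\mathfrak M(|f|^{p/p_0})$, so the $L^{p_0}$ bound implies the $L^p$ bound.

**General $f$, and continuity in $t$.** Every nonnegative lower semicontinuous function is an increasing limit of nonnegative functions in $C_c(G)$. By monotone convergence, the maximal inequality holds for all such functions.

Given $f\in L^p$, choose $f_j\in C_c(G)$ with $\|f-f_j\|_p<2^{-j}$. By the Vitali–Carathéodory theorem, there are lower semicontinuous $\Psi_j$ with $\Psi_j\ge|f-f_j|$ everywhere and $\|\Psi_j\|_p<2^{-j}$. Then $\sum_j\|\mathfrak M\Psi_j\|_p<\infty$, so almost everywhere
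$$\sup_{t>0}A_t|f-f_j|\le\mathfrak M\Psi_j\longrightarrow0 .$$
At each such point, all the integrals $A_tf$ converge absolutely, and $t\mapsto A_tf$ is the uniform limit of the continuous functions $t\mapsto A_tf_j$. It is therefore continuous, and $\mathfrak Mf=\lim_j\mathfrak Mf_j$. Fatou's lemma gives $\|\mathfrak Mf\|_p\lesssim\|f\|_p$. ∎

## 5. The two refinements

The same lemmas give Theorems 1.5 and 1.3 of [RS]. We continue to assume $d\ge3$.

**Corollary A** (local endpoint). *Let $p=\frac d{d-1}$ and let $I\subset(0,\infty)$ be compact. Then $f\mapsto\sup_{t\in I}|A_tf|$ is bounded from $L^{p,1}(G)$ to $L^{p,\infty}(G)$.*

*Proof.* We use Bourgain's splitting argument [B]. We may assume $I=[2^n,2^{n+1}]$. Since $L^{p,\infty}$ is normable, it suffices to treat $f=\mathbf 1_X$ with $|X|<\infty$. By the Theorem, (3) holds almost everywhere. The term $B_nf$ is harmless, because $B_n$ is a contraction on $L^p$.

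Split the integral in (3) at $|\lambda|=N$. By (2), the part with $|\lambda|\le N$ has $L^1$ norm $O(N|X|)$. By the first estimate of Lemma 2, the rest has $L^2$ norm $O(N^{1-d/2}|X|^{1/2})$. So the integral exceeds $\alpha$ on a set of measure at most
$$C\big(N\alpha^{-1}+N^{2-d}\alpha^{-2}\big)|X|.$$
For $N=\alpha^{-1/(d-1)}$, this equals $2C\alpha^{-p}|X|$. ∎

**Corollary B** (Besov regularity). *For $\frac d{d-1}<p<\infty$ and $v\in C_c^\infty((0,\infty))$,*
$$\Big\|\sup_n\|v(t)A_{2^nt}f\|_{B^{1/p}_{p,1}(dt)}\Big\|_p\lesssim\|f\|_p .$$

*Proof.* Let $\Delta_j$, $j\ge0$, be the usual smooth inhomogeneous Littlewood–Paley operators in $s$, so that $\|F\|_{B^{1/p}_{p,1}}=\sum_j2^{j/p}\|\Delta_jF\|_p$. Put
$$Q_{j,r}f=2^{j/r}\sup_n\|\Delta_jF_n\|_{L^r(ds)}.$$
For $1<q<2$ we have
$$\|Q_{j,q}f\|_q\lesssim2^j\|f\|_q,\qquad\|Q_{j,2}f\|_2\lesssim\sqrt{1+j}\;2^{j(1-d/2)}\|f\|_2,\qquad\|Q_{j,\infty}f\|_\infty\lesssim\|f\|_\infty .$$
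The first bound follows from Young's inequality $\|\Delta_jF\|_q\lesssim2^{j(1-1/q)}\|F\|_1$, together with (2) and Lemma 1. The second follows from Plancherel's theorem in $s$ and Lemma 2. The third is immediate.

Linearize the supremum by letting $n$ be an arbitrary measurable function on $G$. Apply the Riesz–Thorin theorem to the resulting maps $L^r(G)\to L^r(G\times\mathbb R)$. With $\theta$ as chosen after (7), this gives
$$\|Q_{j,p}f\|_p\lesssim\sqrt{1+j}\;2^{-\varepsilon j}\|f\|_p,\qquad\varepsilon=\begin{cases}\theta d/2-1,&p<2,\\(d-2)/p,&p\ge2.\end{cases}$$
In both cases $\varepsilon>0$. Summing in $j$, and restoring the term $\chi(s)B_nf$ by Lemma 1, we get
$$\Big\|\sup_n\|\chi(s)A_{2^n\sqrt s}f\|_{B^{1/p}_{p,1}(ds)}\Big\|_p\lesssim\|f\|_p .$$

Suppose that $v$ is supported in the open set $\{t>0:\chi(t^2)>0\}$, which contains $[1,2]$. The map $F\mapsto v(t)F(t^2)/\chi(t^2)$ is bounded on $L^p(\mathbb R)$ and on $W^{1,p}(\mathbb R)$. It is therefore bounded on their real interpolation space $B^{1/p}_{p,1}(\mathbb R)$, which proves the claim for such $v$. A general $v$ is a finite sum of dyadic dilates of such functions. Each dilation only shifts $n$ and changes the Besov norm by a bounded factor. ∎

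## References

These are cited for credit only. No result from them is assumed in the proofs.

- **[B]** J. Bourgain, *Estimations de certaines fonctions maximales*, C. R. Acad. Sci. Paris 301 (1985).
- **[CZ]** A. P. Calderón and A. Zygmund, *On singular integrals*, Amer. J. Math. 78 (1956).
- **[CM]** M. Cowling and G. Mauceri, *On maximal functions*, Rend. Sem. Mat. Fis. Milano 49 (1979).
- **[H]** L. Hörmander, *Oscillatory integrals and multipliers on $FL^p$*, Ark. Mat. 11 (1973).
- **[LY]** N. Liu and L. Yan, *Singular spherical maximal operators on a class of degenerate two-step nilpotent Lie groups*, Math. Z. 304 (2023).
- **[MSW]** A. Magyar, E. M. Stein and S. Wainger, *Discrete analogues in harmonic analysis: spherical averages*, Ann. of Math. 155 (2002).
- **[MS]** D. Müller and A. Seeger, *Singular spherical maximal operators on a class of two step nilpotent Lie groups*, Israel J. Math. 141 (2004).
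- **[NaT]** E. K. Narayanan and S. Thangavelu, *An optimal theorem for the spherical maximal operator on the Heisenberg group*, Israel J. Math. 144 (2004).
- **[NeT]** A. Nevo and S. Thangavelu, *Pointwise ergodic theorems for radial averages on the Heisenberg group*, Adv. Math. 127 (1997).
- **[RS]** J. Ryu and A. Seeger, *Spherical maximal functions on two step nilpotent Lie groups*, arXiv, September 2023.
- **[S]** E. M. Stein, *Maximal functions. I. Spherical means*, Proc. Nat. Acad. Sci. USA 73 (1976).
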